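\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\free}{\mathscr{F}}
\newcommand{\df}{\coloneqq}
\DeclareMathOperator{\V}{\mathsf{V}}
\DeclareMathOperator{\I}{\mathsf{I}}
\DeclareMathOperator{\VV}{\mathscr{V}}
\DeclareMathOperator{\II}{\mathscr{I}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{An elementary proof of the extended Baker-Beynon duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

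\begin{abstract}
Carai, Lapenta, and Spada proved that Abelian $\ell$-groups and Riesz spaces, semisimple or not, are dual to zero sets of terms over suitable ultrapowers of $\R$. We give a short, self-contained proof of their theorem. The embeddings into ultrapowers, which they obtain from model theory, are here defined by one formula, a finite weighted sum of H\"older's ratio maps. The formula applies to groups and to Riesz spaces with any number of generators, and it also shows that every non-principal ultrapower over $\N$ suffices in the finitely generated case. We use no quantifier elimination, saturation, Farkas' lemma, or structure theorem for ordered groups.
\end{abstract}
\maketitle

\section{Introduction}

The measurement of ordered magnitudes by real numbers goes back to the Greek theory of proportions. In the form given to it by H\"older \cite{Holder}, one fixes a unit $u>0$ and assigns to a magnitude $a$ the supremum of the fractions $p/q$ such that $pu\le qa$. This ratio ignores the magnitudes that are infinitely smaller than $u$, and it is not finite for those that are infinitely larger. Hahn \cite{Hahn} dealt with all orders of magnitude at once by replacing real numbers with formal series. Non-standard analysis offers another replacement, the ultrapowers of $\R$.

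We are interested in the corresponding representation of lattice ordered structures. An \emph{$\ell$-group} is an Abelian group with a translation-invariant lattice order. A \emph{Riesz space} is a real vector space with an $\ell$-group order that is preserved by positive scalars. We write $a^+=a\vee0$, $a^-=(-a)\vee0$, and $|a|=a\vee(-a)$. A subgroup is an \emph{ideal} if, together with $a$, it contains all $b$ with $|b|\le|a|$. In both settings the ideals are the kernels of the homomorphisms.

Baker \cite{Baker} and Beynon \cite{Beynon75,Beynon77} showed that the finitely generated semisimple structures of either kind are dual to closed cones in the spaces $\R^n$. Carai, Lapenta, and Spada \cite{CLS} removed the hypothesis of semisimplicity. Given a cardinal $\alpha$, they find an ultrapower $\U$ of $\R$ that contains all linearly ordered structures with fewer than $\alpha$ generators \cite[Theorem~3.1 and Corollary~3.2]{CLS}. From the affine adjunctions of Caramello, Marra, and Spada \cite{CMS} they then deduce that all structures with fewer than $\alpha$ generators are dual to the zero sets of terms in the spaces $\U^\kappa$, with $\kappa<\alpha$ \cite[Theorem~3.6]{CLS}.

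The difficult part is the construction of $\U$, which in \cite{CLS} is model-theoretic. Several earlier results are close to it. Gurevich and Kokorin \cite{GK} proved that all non-trivial linearly ordered Abelian groups satisfy the same universal sentences. Labuschagne and van Alten \cite{LvA} described the finitely generated linearly ordered Riesz spaces and deduced that $\R$ generates the Riesz spaces as a quasivariety. Botur and Paseka \cite{BP} gave an algebraic proof of the analogous embedding theorem for MV-algebras, based on Farkas' lemma.

In this note we obtain the embeddings directly from H\"older's ratios. Extend the ratio to each unit $u$, in an arbitrary way, to a linear functional $\varphi_u$ on the whole structure. For $u_1>\dots>u_k>0$, form the sum
\[
r\varphi_{u_1}+r^2\varphi_{u_2}+\dots+r^k\varphi_{u_k}.
\]
At $u_j$, the coefficient of $r^j$ is $1$ and the earlier coefficients are non-negative. So for small $r>0$ the sum is positive at every $u_j$, whichever extensions were chosen. These sums will be the coordinates of the embeddings.

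In Section~\ref{sec:adj} we define the two functors and verify that they are adjoint. In Section~\ref{sec:dual} we construct the embeddings (Theorem~\ref{t:embedding}) and prove the duality (Theorem~\ref{t:duality}). Section~\ref{sec:comp} compares the argument with earlier ones and records the origin of its ingredients. The theorems are those of \cite{CLS}; our contribution is the proof.

Throughout, $\N=\{1,2,\dots\}$. Besides Zorn's lemma and linear algebra, we need only the first facts about $\ell$-groups (see \cite{BKW}). In particular, the ideal generated by $c\ge0$ is $\{a\mid |a|\le mc\text{ for some }m\in\N\}$, and $mc^+\wedge mc^-=0$ for all $c$ and all $m\in\N$.

\section{The affine adjunction}\label{sec:adj}

We treat the two cases together. The word \emph{algebra} means either $\ell$-group, in which case we put $K=\Z$, or Riesz space, in which case we put $K=\R$. A map is \emph{linear} if it is $K$-linear. Let $\free_\kappa$ be the free algebra on $\kappa$ generators, whose elements we regard as terms. As in \cite{CLS}, each algebra comes with a presentation $G=\free_\kappa/J$, and hence with generators $(g_\beta)_{\beta<\kappa}$. Homomorphisms need not preserve these generators. In this section $A$ is any algebra.

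\begin{definition}
For $T\subseteq\free_\kappa$ and $S\subseteq A^\kappa$, put
\begin{align*}
\V(T)&\df\{x\in A^\kappa\mid t(x)=0\text{ for all }t\in T\},\\
\I(S)&\df\{t\in\free_\kappa\mid t(x)=0\text{ for all }x\in S\}.
\end{align*}
The sets $\V(T)$ are called \emph{definable}. A map between subsets of powers of $A$ is \emph{definable} if each of its coordinates is given by a term. We say \emph{$K$-definable} to specify the language.
\end{definition}

Set $\II(S)\df\free_\kappa/\I(S)$. Restriction of terms to $S$ identifies $\II(S)$ with the subalgebra of $A^S$ formed by the definable maps. For $G=\free_\kappa/J$, set $\VV(G)\df\V(J)$. By freeness, $h\mapsto(h(g_\beta))_{\beta<\kappa}$ identifies $\Hom(G,A)$ with $\VV(G)$.

Under these identifications, $\II$ and $\VV$ become contravariant functors by acting on arrows by precomposition. Indeed, composites of definable maps are definable. Moreover, if a homomorphism $f\colon G\to\free_\nu/J'$ sends each $g_\beta$ to $t_\beta/J'$, then $\VV(f)$ is the definable map $x\mapsto(t_\beta(x))_{\beta<\kappa}$. These are the functors of \cite[Section~2]{CLS}.

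\begin{proposition}[cf.\ {\cite[Corollary~4.8]{CMS}}]\label{p:adj}
The functors $\II$ and $\VV$ are dually adjoint. The two units are the quotient maps $\free_\kappa/J\to\free_\kappa/\I\V(J)$ and the inclusions $S\subseteq\V\I(S)$.
\end{proposition}

\begin{proof}
The equation $f(a)(x)=\lambda(x)(a)$ is a bijective correspondence between homomorphisms $f\colon G\to A^S$ and functions $\lambda\colon S\to\Hom(G,A)$. The $\beta$-th coordinate of $\lambda$ is $f(g_\beta)$. Thus $\lambda$ is definable if and only if $f$ sends the generators, and hence all of $G$, into $\II(S)$. The correspondence is natural because both functors act by precomposition. If $\lambda$ is the identity of $\VV(G)$, then $f$ sends $t/J$ to the restriction of $t$ to $\V(J)$. If $f$ is the identity of $\II(S)$, then $\lambda(x)=x$.
\end{proof}

\section{The dualities for \texorpdfstring{$\ell$}{l}-groups and Riesz spaces}\label{sec:dual}

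We start with H\"older's construction.

\begin{lemma}\label{l:ratio}
Let $G$ be a linearly ordered algebra and $0<u\in G$. There is a linear map $\varphi_u\colon G\to\R$ such that $\varphi_u(u)=1$, and $\varphi_u(a)\ge0$ whenever $0\le a\le mu$ for some $m\in\N$.
\end{lemma}

\begin{proof}
For $a$ in the ideal $H$ generated by $u$, let
\[
\varphi(a)\df\sup\{p/q\mid p,q\in K,\ q>0,\ pu\le qa\}.
\]
If $|a|\le mu$, this is a real number in $[-m,m]$. Clearly $\varphi(0)=0$, $\varphi(u)=1$, and $\varphi(a)\ge0$ for $a\ge0$. Let $a,b\in H$ and $0<c\in K$. For $q,q'>0$, the inequalities $pu\le qa$ and $p'u\le q'b$ give $(cpq'+p'q)u\le qq'(ca+b)$. Therefore
\begin{equation}\label{eq:super}
\varphi(ca+b)\ge c\varphi(a)+\varphi(b).
\end{equation}
In particular, $\varphi(-a)\le-\varphi(a)$. If $p/q>\varphi(a)$, then $pu>qa$ because the order is linear, and so $\varphi(-a)\ge-p/q$. It follows that $\varphi(-a)=-\varphi(a)$. Applying \eqref{eq:super} to $-a$ and $-b$ now shows that \eqref{eq:super} is an equality. Thus $\varphi$ is linear on $H$.

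Let $\varphi_u$ be any linear extension of $\varphi$ to $G$. One exists by Zorn's lemma: an element $a$ can be adjoined to the domain with value $\varphi(qa)/q$ if some $qa$ with $0\ne q\in K$ already lies there, and with value $0$ otherwise.
\end{proof}

Fix one such $\varphi_u$ for each $u>0$. Given a real number $r$ and a finite, possibly empty, set $E=\{u_1>\dots>u_k\}$ of strictly positive elements of $G$, we define a linear map
\[
f_{E,r}\df\sum_{i=1}^k r^i\varphi_{u_i}\colon G\to\R.
\]
Two elements $a,u>0$ are \emph{Archimedean equivalent} if $a\le mu$ and $u\le ma$ for some $m\in\N$.

\begin{lemma}\label{l:sum}
If $a$ belongs to $E$, or more generally is Archimedean equivalent to an element of $E$, then $f_{E,r}(a)>0$ for all sufficiently small $r>0$.
\end{lemma}

\begin{proof}
Let $a\le mu_j$ and $u_j\le ma$. For $i<j$ we have $0\le a\le mu_i$, so $\varphi_{u_i}(a)\ge0$. Also $0\le ma-u_j\le m^2u_j$, so $\varphi_{u_j}(a)\ge1/m$. Hence $f_{E,r}(a)$ is a non-zero polynomial in $r$ whose lowest non-zero coefficient is positive.
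\end{proof}

Let $D$ be an ultrafilter on a set $I$. The \emph{ultrapower} $\R^I/D$ is the quotient of the Riesz space $\R^I$ that identifies two families when they agree on a member of $D$. It is linearly ordered, and a class $[(r_i)_{i\in I}]$ is strictly positive exactly when $\{i\mid r_i>0\}\in D$.

\begin{theorem}\label{t:embedding}
Let $\alpha$ be a cardinal.
\begin{enumerate}
\item\label{i:all} There is an ultrapower of $\R$ that contains a copy of each linearly ordered $\ell$-group and each linearly ordered Riesz space with fewer than $\alpha$ generators.
\item\label{i:fin} For $\alpha=\omega$, one may take $\R^{\N}/D$ for any non-principal ultrafilter $D$ on $\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
A linear map $e$ between linearly ordered algebras is an embedding as soon as $a>0$ implies $e(a)>0$. Indeed, it is then strictly increasing, so it is injective and preserves maxima and minima.

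Item \ref{i:all}. Let $X$ be a set of cardinality $\alpha+2^\omega$ and $I$ the set of its finite subsets. The sets $I_x=\{F\in I\mid x\in F\}$, for $x\in X$, have the finite intersection property. Let $D$ be an ultrafilter containing them.

A linearly ordered algebra $G$ of either kind with fewer than $\alpha$ generators has at most $|X|$ elements, so we may assume $G\subseteq X$. For $F\in I$, let $E$ be the set of strictly positive elements of $G$ that lie in $F$. Since $E$ is finite, Lemma~\ref{l:sum} gives an $r>0$ such that $e_F\df f_{E,r}$ is strictly positive on $E$. Define a linear map $e\colon G\to\R^I/D$ by
\[
e(a)\df[(e_F(a))_{F\in I}].
\]
If $a>0$, then $e_F(a)>0$ for all $F\in I_a$, and hence $e(a)>0$.

Item \ref{i:fin}. Let $G$ be linearly ordered and generated by $g_1,\dots,g_n$. The linear span of these elements is closed under maxima and minima, so it equals $G$. We claim that $G$ has at most $n$ Archimedean classes. Let $u_1>\dots>u_k>0$ be pairwise inequivalent. For $i<j$ and all $m\in\N$ we have $0\le mu_j\le u_i$, and so $0\le m\varphi_{u_i}(u_j)\le1$. Thus $\varphi_{u_i}(u_j)=0$, and the $k\times k$ matrix $(\varphi_{u_i}(u_j))$ is triangular with ones on the diagonal. Its columns lie in the span of the $n$ vectors $(\varphi_{u_i}(g_l))_{i\le k}$, for $l=1,\dots,n$. Hence $k\le n$.

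We can therefore choose a finite set $E$ of representatives of all Archimedean classes. Define a linear map $e\colon G\to\R^\N/D$ by
\[
e(a)\df[(f_{E,1/m}(a))_{m\in\N}].
\]
If $a>0$, then all but finitely many terms of this sequence are strictly positive by Lemma~\ref{l:sum}, and hence $e(a)>0$.
\end{proof}

The duality of \cite{CLS} is stated for every algebra with the property just established, whether or not it is an ultrapower. We keep this generality.

\begin{assumption}\label{a:U}
From now on $\alpha$ is a cardinal, and $\U$ is a linearly ordered algebra containing a copy of each linearly ordered algebra with fewer than $\alpha$ generators. We apply Section~\ref{sec:adj} with $A=\U$.
\end{assumption}

\begin{lemma}\label{l:null}
If $\kappa<\alpha$ and $J$ is an ideal of $\free_\kappa$, then $\I\V(J)=J$.
\end{lemma}

\begin{proof}
The inclusion $J\subseteq\I\V(J)$ is clear. Let $t\in\free_\kappa\setminus J$. By Zorn's lemma, there is an ideal $M\supseteq J$ that is maximal among the ideals omitting $t$. Then $b=t/M$ is non-zero and belongs to every non-zero ideal of $G=\free_\kappa/M$. If some $c\in G$ were incomparable with $0$, then $c^+$ and $c^-$ would both generate non-zero ideals. This would give $|b|\le mc^+\wedge mc^-=0$ for some $m\in\N$, a contradiction.

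So $G$ is linearly ordered, and there is an embedding $e\colon G\to\U$. The point $x=(e(g_\beta))_{\beta<\kappa}$ satisfies $s(x)=e(s/M)$ for all $s\in\free_\kappa$. Hence $x\in\V(J)$ and $t(x)\ne0$, which shows that $t\notin\I\V(J)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.6]{CLS}}]\label{t:duality}
Let $\alpha$ and $\U$ be as in Assumption~\ref{a:U}, and let $\kappa$ range over the cardinals smaller than $\alpha$. The adjunction of Proposition~\ref{p:adj} restricts to a dual equivalence between the following categories.
\begin{enumerate}
\item For $K=\Z$: the $\kappa$-generated $\ell$-groups with their homomorphisms, and the $\Z$-definable subsets of the spaces $\U^\kappa$ with $\Z$-definable maps.
\item For $K=\R$: the $\kappa$-generated Riesz spaces with their homomorphisms, and the $\R$-definable subsets of the spaces $\U^\kappa$ with $\R$-definable maps.
\end{enumerate}
\end{theorem}

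\begin{proof}
By their definitions, $\II$ and $\VV$ restrict to these categories, so it is enough to see that both units are isomorphisms. The quotient map $\free_\kappa/J\to\free_\kappa/\I\V(J)$ is the identity by Lemma~\ref{l:null}. If $S=\V(T)$, then $T\subseteq\I(S)$, whence $\V\I(S)\subseteq\V(T)=S$. So the inclusion $S\subseteq\V\I(S)$ is the identity too.
\end{proof}

\begin{remark}
By Theorem~\ref{t:embedding}, for every $\alpha$ a single ultrapower of $\R$ serves as $\U$ in both dualities. For finitely generated algebras, any non-principal ultrapower over a countable set does. Since an algebra is generated by its own elements, Theorem~\ref{t:embedding} also holds with cardinality in place of the number of generators. This accounts for Theorem~3.1, Corollary~3.2, Theorem~3.6, and Remark~3.7 of \cite{CLS}.
\end{remark}

\subsection{Comparison with earlier proofs}\label{sec:comp}

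In \cite{CLS}, Theorem~\ref{t:embedding} takes three arguments. For groups one uses divisible hulls, the completeness of the theory of non-trivial divisible ordered Abelian groups, and the universality of regular ultrapowers. For Riesz spaces, completeness is derived separately from quantifier elimination. The case of a countable index set is deduced from theorems on saturated models together with the results of \cite{LvA}. Here all three cases follow from Lemma~\ref{l:sum}.

The closest algebraic proof that we know is that of Botur and Paseka \cite{BP}. They encode a finite part of a linearly ordered MV-algebra as a system of linear inequalities, solve it by Farkas' lemma, and join the resulting partial embeddings along the standard ultrafilter on finite subsets. We use the same ultrafilter, but Lemma~\ref{l:sum} writes down the required maps, so there is no system to solve. The lemma also gives more than positivity on a finite set: one family $f_{E,r}$ takes care of entire Archimedean classes. This is what yields Theorem~\ref{t:embedding}(\ref{i:fin}) for Riesz spaces, which, unless trivial, are not countable unions of finite sets.

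Lemma~\ref{l:ratio} is H\"older's argument. Reading a linear order lexicographically from a family of functionals is also a classical idea. It underlies the proofs of Hahn's theorem \cite{HW,Ban}, Klee's description of semispaces \cite{Klee}, and Panti's description of prime ideals \cite{Panti}. Weighting by powers of an infinitesimal appears in \cite[Section~6]{CLS}, where it gives coordinates to prime ideals after the duality has been proved. Hahn's theorem requires the functionals to be chosen coherently, so that each element has well-ordered support. An embedding into an ultrapower needs no such coherence, because each of its coordinates involves only finitely many of them.

The remaining steps are known arguments, included to make the proof self-contained. Proposition~\ref{p:adj} is a direct verification of a special case of \cite{CMS}. The first paragraph of the proof of Lemma~\ref{l:null} is the usual proof that an $\ell$-group is a subdirect product of linearly ordered ones, a result that goes back to Clifford \cite{Clifford}.

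\begin{thebibliography}{99}

\bibitem{Baker} K.~A. Baker. Free vector lattices. \emph{Canad. J. Math.}, 20:58--66, 1968.

\bibitem{Ban} B.~Banaschewski. Totalgeordnete Moduln. \emph{Arch. Math.}, 7:430--440, 1957.

\bibitem{Beynon75} W.~M. Beynon. Duality theorems for finitely generated vector lattices. \emph{Proc. London Math. Soc. (3)}, 31:114--128, 1975.

\bibitem{Beynon77} W.~M. Beynon. Applications of duality in the theory of finitely generated lattice-ordered Abelian groups. \emph{Canad. J. Math.}, 29:243--254, 1977.

\bibitem{BKW} A.~Bigard, K.~Keimel, and S.~Wolfenstein. \emph{Groupes et anneaux r\'eticul\'es}. Lecture Notes in Math. 608. Springer, 1977.

\bibitem{BP} M.~Botur and J.~Paseka. On the extensions of Di Nola's Theorem. arXiv:1305.3408, 2013.

\bibitem{CLS} L.~Carai, S.~Lapenta, and L.~Spada. Baker-Beynon duality beyond semisimplicity. arXiv:2310.13427, 2023.

\bibitem{CMS} O.~Caramello, V.~Marra, and L.~Spada. General affine adjunctions, Nullstellens\"atze, and dualities. \emph{J. Pure Appl. Algebra}, 225:106470, 2021.

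\bibitem{Clifford} A.~H. Clifford. Partially ordered Abelian groups. \emph{Ann. of Math. (2)}, 41:465--473, 1940.

\bibitem{GK} Yu.~Sh. Gurevich and A.~I. Kokorin. Universal equivalence of ordered Abelian groups (Russian). \emph{Algebra i Logika Sem.}, 2(1):37--39, 1963.

\bibitem{Hahn} H.~Hahn. \"Uber die nichtarchimedischen Gr\"o{\ss}ensysteme. \emph{Sitzungsber. Kais. Akad. Wiss. Wien, Math.-Nat. Kl., Abt. IIa}, 116:601--655, 1907.

\bibitem{HW} M.~Hausner and J.~G. Wendel. Ordered vector spaces. \emph{Proc. Amer. Math. Soc.}, 3:977--982, 1952.

\bibitem{Holder} O.~H\"older. Die Axiome der Quantit\"at und die Lehre vom Mass. \emph{Ber. Verh. S\"achs. Ges. Wiss. Leipzig, Math.-Phys. Cl.}, 53:1--64, 1901.

\bibitem{Klee} V.~L. Klee. The structure of semispaces. \emph{Math. Scand.}, 4:54--64, 1956.

\bibitem{LvA} C.~C.~A. Labuschagne and C.~J. van Alten. On the variety of Riesz spaces. \emph{Indag. Math. (N.S.)}, 18:61--68, 2007.

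\bibitem{Panti} G.~Panti. Prime ideals in free $\ell$-groups and free vector lattices. \emph{J. Algebra}, 219:173--200, 1999.

\end{thebibliography}

\end{document}
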